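\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\overline{\operatorname{span}}\,}

\begin{document}

\title[Facial characterization of preduals of JBW$^*$-triples]{On the facial characterization of the preduals of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L70, 17C65; Secondary 46B20, 46B04, 32M15.}
\keywords{JBW$^*$-triples; facially symmetric spaces; hermitian operators; bounded symmetric domains}

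\begin{abstract}
We prove that a complex Banach space is the predual of a JBW$^*$-triple if and only if it is a neutral strongly facially symmetric space, in the sense of Friedman and Russo, whose norm exposed faces are circular and admit Jordan decompositions. No atomicity is assumed, and the unit ball need not have extreme points. We also show that the axioms of Friedman and Russo alone do not characterize these preduals: the predual of $H^\infty$ satisfies all of them.
\end{abstract}

\maketitle

\section{Introduction}

The product of a JB$^*$-triple is determined by its norm, as W. Kaup proved in \cite{Ka83}. J. Becerra-Guerrero, M. Cueto-Avellaneda, F.J. Fern\'andez-Polo and A.M. Peralta showed in \cite{BCFP} that the metric of the unit sphere already determines the real linear structure of a JBW$^*$-triple other than a rank two Cartan factor. The remaining case was settled in \cite{KP}. The argument in \cite{BCFP} rests on the description of the faces of the unit ball by tripotents \cite{EdRu}. The underlying extension problem, due to D. Tingley, has recently been solved for all Banach spaces in \cite{OAI}. These results say that the sphere determines the algebraic structure when there is one. They do not say which spheres carry such a structure.\smallskip

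In the 1980s Y. Friedman and B. Russo proposed to answer this second question in terms of faces \cite{FR86,FR89}. They introduced the \emph{neutral strongly facially symmetric spaces}, in which every norm exposed face of the unit ball determines an isometric symmetry, and proved that the predual of every JBW$^*$-triple is one of them \cite{FR89b}. The basic question of their programme is the converse. More broadly, one asks for a description of the preduals of JBW$^*$-triples by the facial geometry of the unit ball, with no reference to an order or a product.\smallskip

The known answers depend on pure states. Friedman and Russo classified the \emph{atomic} spaces which satisfy four further axioms \cite{FR93}. M. Neal and B. Russo obtained an atomic decomposition and a Gelfand--Naimark type theorem under additional hypotheses, which again involve the extreme points of the unit ball \cite{NR}. These methods do not apply directly to a space such as the predual of a continuous von Neumann algebra, whose unit ball has no extreme points. Non-atomic characterizations are known in the ordered setting. We mention the work of A. Connes on facially homogeneous cones \cite{Co}, and that of E.M. Alfsen, B. Iochum and F.W. Shultz on normal state spaces \cite{AS,IS}. For Tingley's problem in real facially symmetric spaces see \cite{KIA}.\smallskip

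In this paper we answer the converse question in the negative, and we give a characterization valid for all JBW$^*$-triples. The counterexample is the predual of $H^\infty$ (see Theorem \ref{t:counter}). Our principal result (see Theorem \ref{t:main}) states that a complex Banach space is the predual of a JBW$^*$-triple precisely when it is neutral and strongly facially symmetric and each norm exposed face $F$ has two further properties:
\begin{enumerate}[$\bullet$]
\item the symmetry of $F$ is the value at $-1$ of a natural circle group of isometries;
\item every difference of two positive multiples of points of $F$ is a difference of two orthogonal ones.
\end{enumerate}
The first property is an order-free analogue of facial homogeneity, and the second is the Jordan decomposition property considered in \cite{NR}. The counterexample shows that the second cannot be omitted. We do not know whether the first can.\smallskip

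Section \ref{s:2} contains the definitions and the counterexample. In section \ref{s:3} we associate a JBW-algebra with each norm exposed face. The commutator argument used there is modelled on the ordered theory \cite{AS} and on the non-associative Vidav--Palmer theorem of A. Rodr\'iguez Palacios \cite{Ro}. In section \ref{s:4} we start from a maximal face and construct a complete holomorphic vector field on the ball of an equivalent norm. The theory of Kaup and H. Upmeier then provides a triple product, so its identities need not be checked by hand. Finally, a mean value argument, which goes back to L.A. Harris' proof of the Russo--Dye theorem \cite{Ha}, shows that the two norms coincide.

\section{Background on facially symmetric spaces and a counterexample}\label{s:2}

Throughout, $Z$ is a non-zero complex Banach space and $U=Z^*$. We write $\B_X$ for the closed unit ball of a Banach space $X$, and $\T$ for the unit circle. The duality is written $f(x)$, for $f\in Z$ and $x\in U$. An operator on $Z$ and its transpose are denoted by the same symbol.\smallskip

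Elements $f,g\in Z$ are \emph{orthogonal}, $f\perp g$, if $\|f\pm g\|=\|f\|+\|g\|$. A \emph{norm exposed face} is a non-empty set of the form $F_x=\{f\in\B_Z: f(x)=1\}$, where $\|x\|=1$. For such a face $F$ we put $F^\perp=\{g: g\perp f \text{ for all } f\in F\}$.

\begin{definition}[\cite{FR89}]
A norm exposed face $F$ is \emph{symmetric} if there is a linear isometry $S_F$ of $Z$, with $S_F^2=I$, whose fixed point space is the topological direct sum of the closed subspaces $Z_2(F)=\spn F$ and $Z_0(F)=F^\perp$. Let $Z_1(F)=\ker(I+S_F)$, and let $P_2(F),P_1(F),P_0(F)$ be the projections given by $Z=Z_2(F)\oplus Z_1(F)\oplus Z_0(F)$.

The space $Z$ is \emph{neutral and strongly facially symmetric} if every norm exposed face $F$ is symmetric and satisfies:
\begin{enumerate}[(i)]
\item (neutrality) $\|P_2(F)f\|=\|f\|$ implies $P_2(F)f=f$;
\item $S_Fy=y$ for every $y\in\B_U$ which is equal to $1$ on $F$.
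\end{enumerate}
\end{definition}

The symmetry $S_F$ is unique. Indeed, if two isometric involutions $S,S'$ have the same fixed point space, then $SS'=I+N$ with $N^2=0$, and $N=0$ because the powers of $SS'$ are bounded. Hence $P_k(TF)=TP_k(F)T^{-1}$ for every surjective linear isometry $T$ of $Z$.

\begin{definition}\label{d:axioms}
A symmetric face $F$ is \emph{circular} if
$$S_\lambda(F)=\lambda^2P_2(F)+\lambda P_1(F)+P_0(F)$$
is an isometry for every $\lambda\in\T$. It \emph{admits Jordan decompositions} if every element of the real linear span of $F$ has the form $f-g$, with $f,g\in\R_0^+F$ and $f\perp g$.
\end{definition}

Recall that a JB$^*$-triple is a complex Banach space with a continuous Jordan triple product $\{\cdot,\cdot,\cdot\}$ such that each operator $\{x,x,\cdot\}$ is hermitian with non-negative spectrum and $\|\{x,x,x\}\|=\|x\|^3$. A JBW$^*$-triple is a JB$^*$-triple which is a dual space.

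\begin{proposition}\label{p:nec}
If $U$ is a JBW$^*$-triple, then $Z$ is neutral and strongly facially symmetric, and its norm exposed faces are circular and admit Jordan decompositions.
\end{proposition}

\begin{proof}
The first assertion is proved in \cite{FR89b}. It is shown there that each norm exposed face is $F_e$ for a tripotent $e$, and that the $P_k(F_e)$ are the Peirce projections of $e$. Circularity is then \cite[Lemma 1.1]{FR85}. The face $F_e$ is the normal state space of the JBW$^*$-algebra $P_2(F_e)U$, and self-adjoint normal functionals on such an algebra have orthogonal Jordan decompositions \cite{AS}.
\end{proof}

\begin{theorem}\label{t:counter}
The space $Z=L^1(\T)/H^1_0$ is neutral and strongly facially symmetric, and all its norm exposed faces are circular. Its dual $H^\infty$ is not isometric to a JBW$^*$-triple.
\end{theorem}

\begin{proof}
We use two classical facts \cite[Theorems 2.2 and 8.1]{Du}. A function in $H^\infty$ which vanishes on a set of positive measure is zero, and every coset in $Z$ contains a function of minimal norm.\smallskip

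Let $F=F_\varphi$ be a norm exposed face, and let $[k]\in F$ with $\|k\|_1=1$. Then $k\varphi=|k|$ almost everywhere. Thus $E=\{|\varphi|=1\}$ has positive measure, and $\varphi$ is determined by $k$ on the set $\{k\neq0\}$. Consequently $\varphi$ is the only norm-one functional which takes the value $1$ at $[k]$. So $Z$ is smooth.\smallskip

If $f\perp g$ and $f,g\neq 0$, then the functionals norming $f+g$ and $f-g$ both norm $f$, and they differ at $g$. Hence $Z$ contains no such pair, and $F^\perp=\{0\}$.\smallskip

For each $E'\subseteq E$ of positive measure, a positive multiple of $[\overline\varphi\chi_{E'}]$ belongs to $F$. A function in $H^\infty$ which annihilates $F$ must therefore vanish on $E$, and so it is zero. Hence $\spn F=Z$. It follows that $S_F=P_2(F)=I$, and all the axioms in the statement hold.\smallskip

Finally, $F$ contains two distinct points $f,g$. Since $(f-g)(\varphi)=0$, a Jordan decomposition of $f-g$ would consist of two non-zero orthogonal elements. This is impossible, and Proposition \ref{p:nec} gives the last assertion.
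\end{proof}

We close this section with the results to be quoted later. An operator $H$ on a complex Banach space $X$ is \emph{hermitian} if $e^{itH}$ is an isometry for every real $t$. Equivalently, $\phi(Hx)$ is real whenever $\|\phi\|=\|x\|=\phi(x)=1$. It is also equivalent that $\|I+itH\|\le 1+o(t)$ as $t\to0$. If $H,H'$ are hermitian, then so is $i[H,H']$, and $\|H\|\le e\|H+iH'\|$ (see \cite{BD}). If $X$ is a dual space, a bounded net of hermitian operators has a cluster point in the weak$^*$ operator topology. This cluster point is hermitian, because the estimate $\|I+itH\|\le1+O(t^2)$ holds uniformly along the net.\smallskip

A JB-algebra is a real Jordan algebra with a complete norm such that $\|a\circ b\|\le\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\le\|a^2+b^2\|$. It is a JBW-algebra if it is a dual space. We shall use the following facts about a JBW-algebra $A$ (see \cite{AS}).
\begin{enumerate}[$\bullet$]
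\item Every element is a norm limit of linear combinations of mutually orthogonal projections. In particular, $\B_A$ is the norm closed convex hull of the symmetries.
\item A non-zero projection takes the value $1$ at some normal state, and it is determined by the set of these states.
\item Every weak$^*$ closed ideal has the form $p\circ A$ for a central projection $p$.
\end{enumerate}

A holomorphic vector field on a domain is \emph{complete} if its integral curves are defined for all real times.

\begin{theorem}[\cite{KU,Ka83}; see also \cite{CR}]\label{t:KU}
Let $X$ be a complex Banach space with open unit ball $\Omega$, and let $X_s$ be the set of values at $0$ of the complete holomorphic vector fields on $\Omega$. Then $X_s$ is a closed complex subspace, invariant under the surjective linear isometries of $X$.

If $X_s=X$, then $X$ is a JB$^*$-triple. In this case the surjective linear isometries preserve the triple product, the fields $\xi_y(x)=y-\{x,y,x\}$, $y\in X$, are complete, and every point of $\Omega$ is of the form $\exp(\xi_y)(0)$.
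\end{theorem}

\section{The Jordan algebra associated with a face}\label{s:3}

\emph{From here until the statement of Theorem \ref{t:main}, $Z$ is neutral and strongly facially symmetric, and all its norm exposed faces are circular and admit Jordan decompositions.}\smallskip

The projections $P_k(F)$ are the Fourier coefficients of $S_\lambda(F)$, so they are contractive. If $F=F_x$, then $u=P_2(F)x$ is the only element of $P_2(F)U$ which is equal to $1$ on $F$. Neutrality gives $F_u=F$. We call $u$ a \emph{tripotent}, and write $P_k(u)$, $Z_k(u)$ and $U_k(u)=P_k(u)U$. Thus $U_k(u)$ is the dual of $Z_k(u)$. Circularity means that
$$D(u)=P_2(u)+\tfrac12P_1(u)$$
is hermitian. For tripotents $p,u$ we write $p\le u$ if $F_p\subseteq F_u$. We put $\Pi(u)=\{p:p\le u\}\cup\{0\}$, with $P_0(0)=I$ and $D(0)=0$.\smallskip

The first lemma is essentially contained in \cite{FR89}. We include the short proof.

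\begin{lemma}\label{l:basic}
Let $u$ be a tripotent.
\begin{enumerate}[$(a)$]
\item The elements of $\B_U$ equal to $1$ on $F_u$ are exactly those of $u+\B_{U_0(u)}$. Consequently $|f(u)|+\|P_0(u)f\|\le\|f\|$ for all $f\in Z$.
\item If $p\le u$, then the projections $P_j(p)$ and $P_k(u)$ commute, $U_2(p)\subseteq U_2(u)$, $u-p\in\B_{U_0(p)}$, and $0\le f(p)\le1$ for $f\in F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ One inclusion follows from axiom (ii). For the other, consider the weak$^*$ closed convex set $C=\{b\in U_0(u):\|u+b\|\le1\}$. Fix $g\in Z_0(u)$. Given $f_1,\dots,f_n\in F_u$ with average $f$, a functional norming $f+g$ norms $g$ and each $f_j$. By weak$^*$ compactness, some $y\in\B_U$ is equal to $1$ on $F_u$ and satisfies $g(y)=\|g\|$. Then $y-u\in C$ and $g(y-u)=\|g\|$. The Hahn--Banach theorem gives $C=\B_{U_0(u)}$.\smallskip

$(b)$ The isometry $S_\lambda(F_u)$ maps $F_p$ onto $\lambda^2F_p$, and these two faces have the same projections. Hence $S_\lambda(F_u)$ commutes with each $P_j(p)$. The first two assertions follow, because $Z_2(p)\subseteq Z_2(u)$. By $(a)$, we have $u-p\in\B_{U_0(p)}$, and for $f\in F_u$
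$$|f(p)|+|f(u-p)|\le1=f(p)+f(u-p).$$
This gives the last assertion.
\end{proof}

For a tripotent $u$, let $V_u$ be the real linear span of $F_u$, and put
$$A_u=\{a\in U_2(u): a \text{ is real on } F_u\},\qquad \Sigma(u)=\{2p-u:p\in\Pi(u)\}.$$
By Lemma \ref{l:basic}, $\Sigma(u)$ is contained in $A_u\cap\B_U$.

\begin{lemma}\label{l:JD}
Let $u$ be a tripotent.
\begin{enumerate}[$(a)$]
\item For each $v\in V_u$ there is $s\in\Sigma(u)$ with $v(s)=\|v\|$.
\item $Z_2(u)=V_u\oplus iV_u$ and $U_2(u)=A_u\oplus iA_u$. The space $A_u$ is isometrically the dual of $V_u$, its norm is $\|a\|=\sup_{f\in F_u}|f(a)|$, and $\B_{A_u}$ is the weak$^*$ closed convex hull of $\Sigma(u)$.
\item $D(p)A_u\subseteq A_u$ for each $p\in\Pi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $v=f-g$ be a Jordan decomposition. If $f=0$, take $s=-u$. Otherwise choose a norm-one $y$ with $f(y)=\|f\|$ and $g(y)=-\|g\|$. Let $p$ be the tripotent of the face $F_u\cap F_y=F_{(u+y)/2}$. Then $f(p)=\|f\|$, and both $u$ and $y$ lie in $p+\B_{U_0(p)}$. Since $|g(p)|+\|P_0(p)g\|\le\|g\|$, the equality $g(u)=\|g\|$ forces $g(p)\ge0$, while $g(y)=-\|g\|$ forces $g(p)\le0$. So $g(p)=0$, and $s=2p-u$ has the required property.\smallskip

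$(b)$ The cone $\R_0^+F_u$ is closed. Taking Jordan decompositions of the terms of an absolutely convergent series, we see that $V_u$ is complete. By $(a)$, $\|v+iv'\|\ge\max\{\|v\|,\|v'\|\}$ for $v,v'\in V_u$. Thus $V_u\oplus iV_u$ is closed and coincides with $Z_2(u)$. It follows that $U_2(u)=A_u\oplus iA_u$, and that restriction is a contractive bijection of $A_u$ onto $V_u^*$.

By $(a)$, the unit ball of $V_u^*$ is the weak$^*$ closed convex hull of $\Sigma(u)\subseteq\B_U$. Hence this bijection is isometric. The formula for the norm holds because $\B_{V_u}=\operatorname{conv}(F_u\cup-F_u)$.\smallskip

$(c)$ Let $p\le u$ and $f\in F_u$. By Lemma \ref{l:basic},
$$(P_0(p)f)(u)=1-f(p)\ge\|P_0(p)f\|,$$
so $P_0(p)f\in\R_0^+F_u$. The element $P_2(p)f$ of $V_p\oplus iV_p$ agrees with $f$ on $\Sigma(p)$, and so it is real there. By $(a)$ it belongs to $V_p\subseteq V_u$. Therefore $D(p)=\frac12(I+P_2(p)-P_0(p))$ maps $V_u$ into itself. Since it commutes with $P_2(u)$, its transpose preserves $A_u$.
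\end{proof}

\begin{proposition}\label{p:JBW}
Let $u$ be a tripotent. There is a product $a\circ b=T_ab$ which makes $A_u$ a JBW-algebra with unit $u$ and normal state space $F_u$, and has the following properties.
\begin{enumerate}[$(a)$]
\item The projections of $A_u$ are the elements of $\Pi(u)$, and $T_p=D(p)$ on $U_2(u)$.
\item Every hermitian operator $H$ on $U_2(u)$ has the form $T_a-i\delta$, where $a=Hu\in A_u$, $\delta$ is a derivation of $A_u$, and $\|\delta\|\le2\|H\|$.
\end{enumerate}
Here the product and the derivations are extended complex linearly to $U_2(u)$.
\end{proposition}

\begin{proof}
Write $A=A_u$ and $J=U_2(u)$. Every hermitian operator on $J$ maps $u$ into $A$. Let $\mathfrak m$ be the real space of those which leave $A$ invariant. For $T,T'\in\mathfrak m$ the element $[T,T']u$ lies in $A$, and also in $iA$, because $i[T,T']$ is hermitian. Hence
\begin{equation}\label{e:comm}
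TT'u=T'Tu\qquad(T,T'\in\mathfrak m).
\end{equation}

For $p\in\Pi(u)$, the operator $2D(p)-I=P_2(p)-P_0(p)$ is a contraction. Its restriction to $J$ belongs to $\mathfrak m$ and maps $u$ to $2p-u$. Take convex combinations of these operators and weak$^*$ operator cluster points. Lemma \ref{l:JD}$(b)$ then gives, for each $a\in A$, an operator $T_a\in\mathfrak m$ with $T_au=a$ and $\|T_a\|\le\|a\|$.

If $T\in\mathfrak m$ and $Tu=0$, then $Ta=T_aTu=0$ for all $a\in A$ by \eqref{e:comm}. So $T_a$ is the only element of $\mathfrak m$ mapping $u$ to $a$. It follows that $a\circ b=T_ab$ is bilinear and commutative, has unit $u$, and satisfies $\|a\circ b\|\le\|a\|\|b\|$. For $f\in F_u$ we have
$$1\ge|f(e^{itT_a}u)|^2=1+t^2\big(f(a)^2-f(a^2)\big)+O(t^3),$$
so $f(a^2)\ge f(a)^2$. Consequently $\|a\|^2=\|a^2\|\le\|a^2+b^2\|$.\smallskip

Suppose that $H$ is hermitian on $J$ and $Hu=0$. The isometry $e^{itH}$ fixes $u$ and normalizes the space of hermitian operators. It therefore preserves $A$, which is the set of images of $u$ under those operators, and it normalizes $\mathfrak m$. So it is an automorphism of $(A,\circ)$, and $iH$ is a derivation. Applying this to $H-T_{Hu}$, for an arbitrary hermitian $H$, proves $(b)$. It also shows that each $[T_a,T_b]$ is a derivation which generates a group of isometries.\smallskip

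We now prove the Jordan identity. Fix $a$, and put $\delta=[T_a,T_{a^2}]$ and $a^3=a\circ a^2$. Expanding the equality $[T_a,T_b](a^2)=2a\circ[T_a,T_b]a$ for arbitrary $b$ gives
$$T_{a^3}=3T_aT_{a^2}-2T_a^3.$$
Thus $T_a\delta=\frac13[T_a,T_{a^3}]$ is also a derivation. Evaluating it at $b^2$ gives $[T_a,T_b]\delta b=0$. Hence
$$[T_a,T_b]\delta c+[T_a,T_c]\delta b=0\qquad(b,c\in A).$$
Taking $b=a$ and $c=a^2$ yields $\delta^2a=0$. Since $e^{t\delta}a=a+t\delta a$ is bounded, we get $\delta a=0$, and so $\delta(a^2)=0$. Taking $b=a^2$ now yields $\delta^2=0$, and boundedness gives $\delta=0$.

Therefore $A$ is a JBW-algebra with predual $V_u$. Its normal states are the $f\in V_u$ with $\|f\|=f(u)=1$, that is, the elements of $F_u$.\smallskip

For $p\in\Pi(u)$, uniqueness gives $T_p=D(p)|_J$, so $p\circ p=p$. Conversely, let $e$ be a non-zero projection. The set $\{f\in F_u:f(e)=1\}=F_{(u+e)/2}$ is a norm exposed face. Its tripotent $p\le u$ is a projection which takes the value $1$ at the same normal states as $e$. Hence $e=p$.
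\end{proof}

\section{Banach spaces whose dual is a JBW$^*$-triple}\label{s:4}

Let $\h$ be the real space of all hermitian operators on $U$; weak$^*$ continuity is not required. Then $\g=\h\oplus i\h$ is a closed Lie algebra of operators. The involution $(H+iH')^*=H-iH'$ is continuous and satisfies $[X,Y]^*=[Y^*,X^*]$.

\begin{lemma}\label{l:grading}
For each tripotent $p$ we have $\g=\g_-(p)\oplus\g_0(p)\oplus\g_+(p)$, where the summands are the eigenspaces of $[D(p),\cdot\,]$ for the eigenvalues $-\frac12,0,\frac12$. Moreover $\g_\pm(p)^*=\g_\mp(p)$ and $\g_0(p)^*=\g_0(p)$.
\end{lemma}

\begin{proof}
The operator $P_j(p)XP_k(p)$ has eigenvalue $(j-k)/2$. So $\g$ is the sum of the eigenspaces for $0,\pm\frac12,\pm1$, and the involution reverses the sign of the eigenvalue. It suffices to show that $P_2(p)HP_0(p)=0$ for $H\in\h$.

If $f\in F_p$ and $b\in\B_{U_0(p)}$, then $f(H(p+\lambda b))$ is real for every $\lambda\in\T$, by Lemma \ref{l:basic}$(a)$. Hence $f(Hb)=0$, as required.
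\end{proof}

By Zorn's lemma and the Hahn--Banach theorem, the unit sphere of $Z$ contains a maximal convex subset $F$, and this is a norm exposed face. \emph{We fix its tripotent $u$.} Maximality and Lemma \ref{l:basic}$(a)$ give $F^\perp=\{0\}$. We write
$$J=U_2(u),\quad W=U_1(u),\quad A=A_u,\quad P_2=P_2(u),\quad \g_\pm=\g_\pm(u),\quad \g_0=\g_0(u).$$
Thus $U=J\oplus W$. The elements of $\g_-$ map $J$ into $W$ and vanish on $W$. Those of $\g_+$ map $W$ into $J$ and vanish on $J$. Those of $\g_0$ preserve both summands. On $J=A\oplus iA$ we use the involution $(a+ib)^*=a-ib$. The letter $C$ will denote constants which depend at most on $Z$ and $u$.

\begin{lemma}\label{l:K}
If $K\in\g_-$ and $p\in\Pi(u)$, then $Kp=2D(p)Ku$. Moreover $KJ\subseteq\g_-u$ and $\|K\|\le2\|Ku\|$.
\end{lemma}

\begin{proof}
Let $p\le u$ and $p'=u-p$. Write $K=K^-+K^0+K^+$ according to the grading defined by $p$. The three components belong to $\g_-$, because $D(p)$ and $D(u)$ commute. Clearly $K^+p=K^-p'=0$, and $K^0p\in U_2(p)\cap W=\{0\}$.

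We claim that $K^+p'=0$. Put $H=K^++(K^+)^*\in\h$. Since $(K^+)^*\in\g_+$ vanishes on $J$, we have $Hp=0$ and $Hp'=K^+p'\in U_1(p)$. For real $t$ and $\lambda\in\T$,
$$\|p+\lambda e^{itH}p'\|=\|p+\lambda p'\|\le1.$$
Hence $e^{itH}p'$ vanishes on $F_p$, and Lemma \ref{l:basic}$(a)$ shows that it lies in $U_0(p)$. Differentiating at $t=0$ gives $Hp'\in U_0(p)\cap U_1(p)=\{0\}$, which proves the claim.\smallskip

It follows that $Kp=K^-u\in U_1(p)$ and $Ku=Kp+K^0p'$, with $K^0p'\in U_0(p)$. This proves the formula, and also shows that $Kp\in\g_-u$.

Since $P_2(p)$ vanishes on $W$, we obtain
$$K(2p-u)=(4D(p)-I)Ku=-S_{F_p}Ku.$$
Hence $\|Ks\|=\|Ku\|$ for every symmetry $s\in A$. The spectral theorem gives $\|Ka\|\le\|a\|\|Ku\|$ for $a\in A$, and so $\|K\|\le2\|Ku\|$. In particular $\g_-u$ is norm closed. It contains $KJ$, because the projections span a dense subspace of $J$.
\end{proof}

\begin{proposition}\label{p:onto}
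For each $h\in W$ there is a unique $K_h\in\g_-$ with $K_hu=h$. In particular, $\g u=U$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{l:K}. By the same lemma, a bounded net in $\g_-u$ comes from a bounded net in $\g_-$, and this has a weak$^*$ operator cluster point in $\g_-$. So $\g_-u$ is weak$^*$ closed, by the Krein--\v Smulian theorem.

The weak$^*$ closed subspace $Y=J\oplus\g_-u$ is $\g$-invariant. This follows from Lemma \ref{l:K} and the identity $XKu=[X,K]u+KXu$, for $X\in\g_0$ and $K\in\g_-$. Hence the annihilator $N\subseteq Z$ of $Y$ is invariant under $D(v)$, and so under each $P_j(v)$, for every tripotent $v$. We must prove that $N=\{0\}$.\smallskip

Let $k\in N$ and $f\in F$. Since $(f+k)(u)=1$, there is a tripotent $v$ with $f+k\in\R^+F_v$. For $j=0,1$ we have $P_j(v)f=-P_j(v)k\in N$. Thus $(P_2(v)f)(u)=1$, and neutrality gives $f\in Z_2(v)$. Therefore $k\in Z_2(v)$ as well.

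Let $\mathcal I$ be the annihilator of $N\cap Z_2(v)$ in $U_2(v)$. It is invariant under multiplication by the projections of $A_v$, so it is a weak$^*$ closed ideal. Write $\mathcal I\cap A_v=p\circ A_v$, where $p$ is a central projection. If $a+ib\in\mathcal I$ with $a,b\in A_v$, then $a^2+b^2\in p\circ A_v$, whence $a,b\in p\circ A_v$. Thus $\mathcal I=p\circ U_2(v)$.

Since $p$ is central, $D(p)$ is idempotent on $Z_2(v)$ and coincides there with $P_2(p)$. Its kernel in $Z_2(v)$ is $N\cap Z_2(v)$. Hence $P_2(p)k=0$ and $(P_2(p)f)(u)=1$, and neutrality gives $f=P_2(p)f$.

So $f$ and $k$ are obtained from the positive functional $f+k$ on $A_v$ by multiplying by the central projections $p$ and $v-p$. Both are therefore positive, and $\|f+k\|=\|f\|+\|k\|$. The same argument applies to $-k$. We conclude that $k\in F^\perp=\{0\}$.\smallskip

Finally, $\g u$ contains $W$. It also contains $J$, because $D(p)u=p$ for $p\in\Pi(u)$ and $\g u$ will be seen in the next paragraph to contain $A$.
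\end{proof}

For $a\in J$ define an operator $L_a$ on $U$ by
$$L_a(b+h)=a\circ b+\tfrac12K_ha\qquad(b\in J,\ h\in W).$$
Then $L_au=a$ and $\|L_a\|\le C\|a\|$. By Lemma \ref{l:K}, $L_p=D(p)$ for $p\in\Pi(u)$. By linearity and density, $L_a\in\h\cap\g_0$ for every $a\in A$; in particular $A\subseteq\g u$.

On $W$ the operator $2L_p=P_1(p)$ is idempotent for each projection $p$. Applying this to $p$, $q$ and $p+q$, for orthogonal projections $p,q$, gives $L_pL_q+L_qL_p=0$ on $W$. The spectral theorem and polarization now yield
\begin{equation}\label{e:module}
L_{a\circ b}\,h=(L_aL_b+L_bL_a)h\qquad(a,b\in J,\ h\in W).
\end{equation}
We define a bounded symmetric bilinear map $m:U\times U\to U$ by
$$m(a+h,b+k)=a\circ b+L_ak+L_bh\qquad(a,b\in J,\ h,k\in W).$$
Observe that
\begin{equation}\label{e:ming}
m(a+h,\cdot)=L_a+\tfrac12K_h\in\g .
\end{equation}

Let $G$ be the norm closure of the group generated by the operators $e^{iH}$, $H\in\h$. It is a group of isometries of $U$ which normalizes $\g$ and contains the unimodular scalars and the maps $S_\lambda(F)$. Both $G$ and $\g$ act on the bounded bilinear maps $n:U\times U\to U$, by
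\begin{align*}
(g\cdot n)(x,z)&=g\,n(g^{-1}x,g^{-1}z),\\
(X\cdot n)(x,z)&=Xn(x,z)-n(Xx,z)-n(x,Xz).
\end{align*}
The next identity is the key step in the proof.

\begin{proposition}\label{p:key}
For all $g\in G$ and $f\in F$ we have $f\big((g\cdot m)(u,u)\big)=\overline{f(gu)}$.
\end{proposition}

\begin{proof}
We shall prove that, for $k\ge0$ and $X_1,\dots,X_k\in\g$,
\begin{equation}\label{e:PBW}
P_2\big((X_1\cdots X_k\cdot m)(u,u)\big)=(-1)^k\big(P_2X_1^*\cdots X_k^*u\big)^*.
\end{equation}
For $X=iH$ with $H\in\h$ we have $-X^*=X$. Expanding products of exponentials in power series and passing to limits, we deduce from \eqref{e:PBW} that $P_2((g\cdot m)(u,u))=(P_2gu)^*$. This implies the statement.\smallskip

Both sides of \eqref{e:PBW} are complex multilinear, and $X\mapsto-X^*$ preserves Lie brackets. Interchanging two adjacent factors therefore changes each side by the corresponding expression in which these factors are replaced by their commutator. By induction on $k$, we may assume that each factor is in one of the three summands of $\g$. We may also assume that those in $\g_+$ come first and those in $\g_-$ come last. There are three cases.\smallskip

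\emph{Case 1: $X_k=K_h\in\g_-$.} Then $X_k^*u=0$, so the right hand side vanishes. For $a,b\in J$, \eqref{e:module} gives
$$(K_h\cdot m)(a,b)=2L_{a\circ b}h-2L_bL_ah-2L_aL_bh=0.$$
Also, $(K_h\cdot m)(x,z)=0$ if $x$ or $z$ lies in $W$, because $K_hW=\{0\}$, $m(U,W)\subseteq W$ and $m(W,W)=\{0\}$. So $K_h\cdot m=0$.\smallskip

\emph{Case 2: no factor is in $\g_-$, and exactly $j\ge1$ factors are in $\g_+$.} The range of $X_1^*$ lies in $W$, so the right hand side vanishes. Since $D(u)\cdot m=-m$, the map $n=X_1\cdots X_k\cdot m$ satisfies $D(u)\cdot n=(\frac j2-1)n$. Hence
$$D(u)\,n(u,u)=\big(1+\tfrac j2\big)n(u,u),$$
which forces $n(u,u)=0$.\smallskip

\emph{Case 3: all the factors are in $\g_0$.} We may restrict everything to $J$. For $x,y,z\in J$ put
$$m_y(x,z)=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.$$
This is the usual Jordan triple product of $J$. The restriction of $m$ is $m_u$, and $m_y(u,u)=y^*$.

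For $a\in A$, the Jordan triple identity reads $T_a\cdot m_y=-m_{T_ay}$. For a derivation $\delta$ of $A$ we have $\delta\cdot m_y=m_{\delta y}$. Since $m_y$ is conjugate linear in $y$, Proposition \ref{p:JBW}$(b)$ gives
$$X\cdot m_y=-m_{X^*y}\qquad(X\in\g_0,\ y\in J).$$
Iterating this formula proves \eqref{e:PBW}.
\end{proof}

We do not yet know that the translates of $F$ under $G$ form a norming set. For this reason we introduce
$$\nu(x)=\sup\{|f(gx)|:f\in F,\ g\in G\}\qquad(x\in U).$$

\begin{lemma}\label{l:nu}
The function $\nu$ is a $G$-invariant norm, equivalent to the norm of $U$. Moreover $\nu\le\|\cdot\|$, $\nu(u)=1$, and $\nu(Hx)\le\|H\|\,\nu(x)$ for $H\in\h$.
\end{lemma}

\begin{proof}
The function $t\mapsto f(ge^{itH}x)$ is entire, of exponential type at most $\|H\|$, and bounded by $\nu(x)$ on $\R$. So the last estimate follows from Bernstein's inequality. Only the lower bound for $\nu$ remains to be proved.

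Averaging over the maps $S_\lambda(F)$ shows that the projections onto $J$ and $W$ are $\nu$-contractive. On $J$ we have $\|\cdot\|\le2\nu$, by Lemma \ref{l:JD}$(b)$.

Let $h\in W$ and $H=K_h+K_h^*$. Then $\|H\|\le C\|h\|$, $Hu=h$ and $Hh\in J$. Taylor's formula for $e^{itH}u$ gives $t\|h\|\le2+\frac12t^2\|Hh\|$ for every $t>0$. Hence
$$\|h\|^2\le4\|Hh\|\le8\,\nu(Hh)\le C\|h\|\,\nu(h).\qedhere$$
\end{proof}

\begin{lemma}\label{l:stable}
Let $0<\varepsilon<1$, $f\in F$, $g\in G$ and $\psi=f\circ g$. If $\nu(x)\le1$ and $\re\psi(x)\ge1-\varepsilon$, then
$$\big|\psi(m(x,x))-\overline{\psi(u)}\big|\le C\varepsilon^{1/8}.$$
\end{lemma}

\begin{proof}
Put $z=gx$ and $n=g\cdot m$. By Proposition \ref{p:key}, the quantity to be estimated is
$$f\big(n(z,z)-n(u,u)\big)=f\big(K(z-u)\big),\qquad K=n(z+u,\cdot).$$
By \eqref{e:ming} and Lemma \ref{l:nu}, $K\in\g$ and $\|K\|\le C$. It therefore suffices to prove that
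\begin{equation}\label{e:small}
|f(K(z-u))|\le C\varepsilon^{1/8}\|K\|
\end{equation}
for $K$ in each of the three summands of $\g$.

For $H\in\h$, the function $t\mapsto\re f(e^{itH}z)$ is at most $1$, and its value at $0$ is at least $1-\varepsilon$. Its second derivative is bounded by $\|H\|^2$. Hence
\begin{equation}\label{e:imag}
|\im f(Hz)|\le\sqrt{2\varepsilon}\,\|H\|.
\end{equation}

If $K\in\g_-$, then $f\circ K=0$. If $K\in\g_+$, then $Ku=0$ and $f(Kz)=f((K+K^*)z)$. In this case \eqref{e:small} follows by applying \eqref{e:imag} to $\lambda K+(\lambda K)^*$, for $\lambda\in\T$.\smallskip

For $K\in\g_0$ we may assume that $K$ is hermitian. Write $P_2z=b+ic$ with $b,c\in A$. Since $\nu(z)\le1$, we have $\|b\|,\|c\|\le1$. Thus $u-b\ge0$ and $f(u-b)\le\varepsilon$. By \eqref{e:imag},
$$f(c^2)=\im f(L_cz)\le C\varepsilon^{1/2}.$$
So the positive and negative parts of $c$ satisfy $f(c^\pm)\le C\varepsilon^{1/4}$.

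On $J$ write $K=T_a-i\delta$, as in Proposition \ref{p:JBW}$(b)$. If $0\le d\le2u$, then $\delta d=2d^{1/2}\circ\delta(d^{1/2})$, and the Cauchy--Schwarz inequality gives
$$|f(Kd)|\le|f(a\circ d)|+2\,|f(d^{1/2}\circ\delta(d^{1/2}))|\le C\|K\|f(d)^{1/2}.$$
We apply this to $d=u-b$, $d=c^+$ and $d=c^-$. Since $f(K(z-u))=f(K(P_2z-u))$, we obtain \eqref{e:small}.
\end{proof}

We can now prove our principal result.

\begin{theorem}\label{t:main}
For a non-zero complex Banach space $Z$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $Z^*$ is isometrically isomorphic to a JBW$^*$-triple;
\item $Z$ is neutral and strongly facially symmetric, and every norm exposed face of $\B_Z$ is circular and admits Jordan decompositions.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(a)\Rightarrow(b)$ is Proposition \ref{p:nec}. Assume $(b)$, keep the notation above, and let $\Omega=\{x\in U:\nu(x)<1\}$.\smallskip

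\emph{Step 1: the vector field $\xi(x)=u-m(x,x)$ is complete on $\Omega$.} Let $0<r=\nu(x)<1$. Since $G$ contains the unimodular scalars, for each real $t\neq0$ there is a functional $\psi_t$, of the form $f\circ g$ with $f\in F$ and $g\in G$, such that
$$\re\psi_t(x+t\xi(x))\ge\nu(x+t\xi(x))-t^2.$$
Then $\re\psi_t(x/r)\to1$ as $t\to0$. Lemma \ref{l:stable}, applied to $x/r$, gives
$$\re\psi_t(\xi(x))=(1-r^2)\re\psi_t(u)+o(1).$$
Therefore
$$\nu(x+t\xi(x))\le r+|t|(1-r^2)+o(t).$$
This also holds for $x=0$. It follows that every integral curve starting in $\Omega$ satisfies
$$\nu(x(t))\le\tanh\big(\operatorname{artanh}\nu(x(0))+|t|\big).$$
As $\xi$ is a continuous polynomial, the curve exists and remains in $\Omega$ for all real $t$.\smallskip

\emph{Step 2: $(U,\nu)$ is a JB$^*$-triple.} By Step 1, the subspace $U_s$ which Theorem \ref{t:KU} associates with $(U,\nu)$ contains $u$. It is closed and $G$-invariant, so it contains $\g u$. By Proposition \ref{p:onto}, $U_s=U$, and Theorem \ref{t:KU} provides a triple product on $(U,\nu)$.\smallskip

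\emph{Step 3: $\nu=\|\cdot\|$.} Consider the complete fields $\xi_y(x)=y-\{x,y,x\}$. They satisfy $\xi_y(gx)=g\,\xi_{g^{-1}y}(x)$ for $g\in G$. They are Lipschitz on bounded sets, so their flows extend continuously to $\overline\Omega$ and preserve it.

Each $f\in F$ has real part at most $1$ on $\overline\Omega$, with equality at $u$. Hence $\re f(\xi_y(u))=0$. In other words, $\xi_y(u)\in iA\oplus W$ for all $y\in U$.

Define a bounded real linear map $\sigma:iA\oplus W\to i\h$ by
$$\sigma(ia+h)=iL_a+K_h-K_h^*.$$
Then $\sigma(z)u=z$. Fix $y\in U$ and $\lambda\in\T$, and consider the following differential equation in the group of invertible operators on $U$:
$$g'(t)=g(t)\,\sigma\big(\xi_{g(t)^{-1}y}(u)\big),\qquad g(0)=\lambda I.$$
The right hand side is locally Lipschitz, and $g(t)^{-1}g'(t)\in i\h$. So $g(t)$ is a limit of products of exponentials of elements of $i\h$, and belongs to $G$. In particular the solution exists for all $t$.

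The curve $g(t)u$ starts at $\lambda u$ and has derivative
$$g(t)\,\xi_{g(t)^{-1}y}(u)=\xi_y(g(t)u).$$
Thus the map $\Phi=\exp(\xi_y)$ satisfies $\|\Phi(\lambda u)\|=\|g(1)u\|=1$ for every $\lambda\in\T$. The function $\lambda\mapsto\Phi(\lambda u)$ is continuous on the closed unit disc and holomorphic in its interior. Its mean value property gives $\|\Phi(0)\|\le1$.

By Theorem \ref{t:KU}, every point of $\Omega$ is of the form $\Phi(0)$. Hence $\|\cdot\|\le\nu$, and Lemma \ref{l:nu} gives the reverse inequality. So $U=Z^*$ is a JB$^*$-triple for its original norm, and therefore a JBW$^*$-triple.
\end{proof}

The JBW$^*$-algebras are, isometrically, the JBW$^*$-triples which contain a unitary tripotent. Such a tripotent is one whose Peirce $2$-projection is the identity. We thus obtain a description of their preduals in which no order is given in advance.

\begin{corollary}
A non-zero complex Banach space $Z$ is the predual of a JBW$^*$-algebra if and only if it satisfies condition $(b)$ of Theorem \ref{t:main} and some norm exposed face of $\B_Z$ has dense linear span. \hfill$\Box$
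\end{corollary}

\begin{remark}
The pure state axioms and the joint Peirce decomposition axiom used in \cite{FR93,NR} do not appear among the hypotheses of Theorem \ref{t:main}. Neither does any spectral assumption on $Z^*$. By Theorem \ref{t:counter}, the theorem and its corollary become false if Jordan decompositions are not required.

Circularity was used from the start, as our only source of hermitian operators. We have not been able to decide whether it is automatic in a neutral strongly facially symmetric space whose faces admit Jordan decompositions. By Theorem \ref{t:main}, this is equivalent to asking whether every such space is the predual of a JBW$^*$-triple.
\end{remark}

\end{document}
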